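\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{titlesec}
\titleformat{\section}{\bfseries}{\thesection}{1em}{}
\titleformat{\subsection}{\itshape}{\thesubsection}{1em}{}
\numberwithin{equation}{section}

\def\dd{\,\mathrm{d}}
\def\real{\mathbb{R}}
\def\nat{\mathbb{N}}
\def\io{\int_{\Omega}}
\def\ve{\varepsilon}
\def\OT{\Omega_T}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Uniqueness and nonuniqueness\\ for parabolic equations with hysteresis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Parabolic equations with a hysteresis operator under the time derivative are solvable for a large class of operators, while uniqueness is known for superpositions of plays, through Hilpert's inequality. We show that uniqueness fails in general: with the stop operator, two smooth solutions can share the same smooth data. We also prove existence and uniqueness in every space dimension for Duhem operators, including the Jiles--Atherton model, and for counterclockwise operators with return point memory whose output need not be additive. The main step is a uniform bound for the time derivative, obtained by a hysteresis Moser iteration without convexity of the loops and without smallness of the data.
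\end{abstract}

\section{Introduction}

We ask whether the solution of the equation
\begin{equation}\label{eq}
\partial_t F[u]-\Delta u=f
\end{equation}
with a rate-independent hysteresis operator $F$ is determined by its data. The slopes of the hysteresis branches are assumed to lie between two positive constants, and three kinds of memory are considered:
\begin{enumerate}
\item[(a)] Internal variables governed by differential equations (Duhem operators);
\item[(b)] Return point memory with a slope that jumps up when a minor loop closes;
\item[(c)] The stop operator, whose slope jumps down at the threshold.
\end{enumerate}

The existence theory for \eqref{eq} is due to Visintin \cite[Chapter~IX]{vis}. It applies to $F=I+F_0$, where $F_0$ is piecewise monotone and continuous with respect to uniform convergence. Uniqueness was proved by Hilpert \cite{hilp} for the play operator and its superpositions, in particular for the Preisach operator, see also \cite{bs,vis}. His argument yields a contraction in $L^1$, and it needs the output to be a sum of nondecreasing functions of individual plays. To our knowledge, the question has remained open beyond this additive structure, even for the stop operator. Nor do we know of a uniqueness theorem for \eqref{eq} with Duhem operators such as the Jiles--Atherton model \cite{ja}, which is a standard tool in electrical engineering. These operators are in general discontinuous with respect to uniform convergence, so that they also fall outside the existence theory just mentioned.

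We answer the question in all three cases. In (a) and (b), there is exactly one solution, and its time derivative is bounded (Theorem~\ref{t1}). In (c), uniqueness fails for smooth data if the coefficient of the stop is large (Theorem~\ref{t2}). Hence, Lipschitz continuity and piecewise monotonicity of $F_0$ do not imply uniqueness. The failure is caused by diffusion, since the operator in (c) is invertible. It thus differs from the example of Davis \cite{davis}, where a perturbation of the identity by the running maximum and minimum is not injective.

The method for Theorem~\ref{t1} comes from Gavioli and Krej\v c\'{\i} \cite{gravi}. They test a time-discrete equation by high powers of the unknown and sum the hysteresis term into a potential. This potential dominates a power of the current value whatever the memory is, which allows for a Moser iteration. In \cite{gravi}, the iteration bounds the solution itself. The time derivative is estimated separately in $L\log L$ by the convexity argument of \cite{colli,perme}, which originates in \cite{book}. Convexity and a discrete Moser iteration also appear in \cite{ekk}, for small solutions of a model in magnetohydrodynamics. Here we run the iteration on the time derivative. Since the loops are not convex, each step produces an error with one more power of $u_t$ than the potential controls. We absorb it by observing that $|u_t|$ is comparable to $|\Delta u|$ where it is large, and that the Laplacian of a H\"older continuous function acts as a small perturbation of the Dirichlet integral. Such a use of small oscillation is classical for equations with quadratic growth \cite{lsu}.

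Section~\ref{mode} describes the physical background, and Section~\ref{stat} contains the definitions and the two theorems. A time-discrete scheme is introduced in Section~\ref{disc}. The convexity estimate of Section~\ref{conv} gives H\"older continuity of the approximations, which is the input for the Moser iteration in Section~\ref{unif}. The theorems are proved in Sections~\ref{proof1} and~\ref{proof2}, and the latter can be read independently.

\section{Derivation of the model}\label{mode}

Consider a long ferromagnetic conductor with cross section $\Omega$ inside a coil. The magnetic field $u$ and the magnetic induction $b$ are parallel to the axis. If displacement currents are neglected and the physical constants are set to $1$, the laws of Faraday, Amp\`ere, and Ohm give $b_t=\Delta u$. The current in the coil prescribes the boundary value $h(t)$ of $u$. Admitting a source $f$, we arrive at the problem
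\begin{equation}\label{pde}
\begin{aligned}
&b_t-\Delta u=f,\quad b=F[u] \quad\text{in }\OT=\Omega\times(0,T),\\
&u=h(t)\ \text{ on }\partial\Omega\times(0,T),\qquad u(\cdot,0)=u_0 .
\end{aligned}
\end{equation}
It also describes filtration with constant permeability, with pressure $u$ and fluid content $b$.

We write $y^\pm=\max\{\pm y,0\}$ and denote time derivatives of scalar inputs by a dot. In the Jiles--Atherton model, with the usual cut-off of negative susceptibilities, we have $b=u+m$ and
\begin{gather*}
w=u+\alpha_0 m,\qquad m=(1-\vartheta)m_{\rm irr}+\vartheta M(w),\qquad e=M(w)-m_{\rm irr},\\
k_0\,\dot m_{\rm irr}=e^+\dot w^+-e^-\dot w^- .
\end{gather*}
Here $\alpha_0\ge0$, $k_0>0$, $\vartheta\in[0,1]$, and $M$ is the anhysteretic curve. Assume that $M'$ is Lipschitz continuous, $0\le M'\le L$, and $\alpha_0L<1$. The set $|e|\le k_0L$ is invariant, because $\dot e=(M'(w)-e^\pm/k_0)\dot w$ for $\pm\dot w>0$. On this set we have $\chi_\pm:=(1-\vartheta)e^\pm/k_0+\vartheta M'(w)\in[0,L]$, and for $\pm\dot u>0$ we find
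\begin{equation}\label{ja}
\dot w=\frac{\dot u}{1-\alpha_0\chi_\pm},\qquad
\dot e=\frac{M'(w)-e^\pm/k_0}{1-\alpha_0\chi_\pm}\,\dot u,\qquad
\dot b=\Big(1+\frac{\chi_\pm}{1-\alpha_0\chi_\pm}\Big)\dot u .
\end{equation}
This is the prototype for case (a).

\section{Statement of the problem}\label{stat}

Let $\Omega\subset\real^N$, $N\ge1$, be a bounded domain with smooth boundary, let $T>0$, and let $0<c_*\le c^*$ be fixed. The operators below act on inputs $u\in W^{1,1}(0,T)$.

\begin{definition}\label{dduh}
Let $g_\pm:\real^d\to\real^d$ and $c_\pm:\real^d\to[c_*,c^*]$ be bounded and Lipschitz continuous. The {\em Duhem operator\/} $b=F[u]$ with initial state $s_0\in\real^d$ is defined by
\begin{equation}\label{duh}
\dot s=g_+(s)\dot u^+-g_-(s)\dot u^-,\qquad \dot b=c_+(s)\dot u^+-c_-(s)\dot u^-,
\end{equation}
with $s(0)=s_0$ and $b(0)=0$.
\end{definition}

The input and the output may be among the components of $s$. System \eqref{ja} has this form with $s=(w,e)$, after truncation of $e$ outside the invariant set.

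For return point memory we use the setting of \cite{bs,book}. Let $\Lambda$ be the set of compactly supported functions $\xi:[0,\infty)\to\real$ with Lipschitz constant at most $1$, endowed with the sup-norm $\|\cdot\|$. Given an initial memory $\lambda\in\Lambda$ with $\lambda(0)=u(0)$, the {\em play\/} $\xi^r$ with threshold $r\ge0$ is the solution of
\begin{equation}\label{play}
|u-\xi^r|\le r,\qquad \dot\xi^r(u-\xi^r-z)\ge0\ \text{ a.e. for all }|z|\le r,\qquad \xi^r(0)=\lambda(r).
\end{equation}
The memory curve $\xi(t):r\mapsto\xi^r(t)$ belongs to $\Lambda$. If $u$ is nondecreasing in $[t_0,t]$, then $\xi^r(t)=\max\{\xi^r(t_0),u(t)-r\}$, and if it is nonincreasing, then $\xi^r(t)=\min\{\xi^r(t_0),u(t)+r\}$. By induction and density, two inputs with the same initial memory satisfy
\begin{equation}\label{ord}
\xi_1^r(t)-\xi_2^r(t)\le\max_{[0,t]}\,(u_1-u_2).
\end{equation}
For $\xi\in\Lambda$ put $R_\pm(\xi)=\max\{r\ge0:\xi(r)=\xi(0)\mp r\}$. When $\pm\dot u>0$, the plays that move are those with $r\le R_\pm(\xi)$. The number $R_\pm$ jumps up when a minor loop closes.

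\begin{definition}\label{dpre}
An operator $b=F[u]=Q(\xi)$ with a continuous functional $Q:\Lambda\to\real$ is called a {\em regular operator of Preisach type\/} if for every input we have
\begin{equation}\label{pre}
\dot b=c_+(\xi,R_+(\xi))\,\dot u^+-c_-(\xi,R_-(\xi))\,\dot u^-\quad\text{a.e.},
\end{equation}
where $c_\pm:\Lambda\times[0,\infty)\to[c_*,c^*]$ are Lipschitz continuous in $\xi$, uniformly in $R$. It is called {\em counterclockwise\/} if $c_\pm(\xi,R)$ are nondecreasing in $R$.
\end{definition}

For example, let $P_j[u]=\int_0^\infty\int_0^{\xi^r}\phi_j(r,v)\dd v\dd r$ be Preisach operators with bounded densities $\phi_j\ge0$ that are Lipschitz continuous in $v$ and vanish for large $r$. Let $\Phi(y_0,\dots,y_l)$ have nonnegative, bounded, Lipschitz continuous partial derivatives. Then $F[u]=u+\Phi(u,P_1[u],\dots,P_l[u])$ is regular and counterclockwise, with
$$
c_\pm(\xi,R)=1+\partial_0\Phi+\sum_{j=1}^l\partial_j\Phi\int_0^R\phi_j(r,\xi(r))\dd r .
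$$
Input-dependent Preisach densities as in \cite{may} are treated in the same way.

In \eqref{pde}, the operator acts on $u(x,\cdot)$ for each $x$, with an initial state $s_0(x)$ or an initial memory $\lambda(x,\cdot)$ that depends measurably on $x$. In the latter case $\lambda(x,0)=u_0(x)$. By a {\em solution\/} we mean a function
$$
u\in W^{1,2}(0,T;L^2(\Omega))\cap L^2(0,T;W^{2,2}(\Omega))
$$
that satisfies \eqref{pde} almost everywhere. Since $|b_t|\le c^*|u_t|$, every weak solution with $u_t,f\in L^2(\OT)$ is of this kind.

\begin{hypothesis}\label{hy}
We have $f,f_t\in L^\infty(\OT)$, $h\in C^2[0,T]$, $u_0-h(0)\in W^{1,2}_0(\Omega)$, and $\Delta u_0\in L^\infty(\Omega)$.
\end{hypothesis}

\begin{theorem}\label{t1}
Let Hypothesis~\ref{hy} hold, and let $F$ be either a Duhem operator or a regular counterclockwise operator of Preisach type. Then Problem~\eqref{pde} has exactly one solution $u$, and $u_t,\Delta u\in L^\infty(\OT)$. Moreover, there exists $C>0$ such that every solution $\tilde u$ corresponding to a source $\tilde f$ and to the same remaining data satisfies
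\begin{align}
\|u_t-\tilde u_t\|_{L^2(\OT)}&\le C\|f-\tilde f\|_{L^2(\OT)}&&\text{for Duhem operators},\label{sta}\\
\|u-\tilde u\|_{L^\infty(\OT)}&\le C\|f-\tilde f\|_{L^\infty(\OT)}&&\text{for operators of Preisach type}.\label{stb}
\end{align}
\end{theorem}

The {\em stop operator\/} with threshold $1$ is $u\mapsto u-\xi^1$. It is piecewise monotone and Lipschitz continuous with respect to the sup-norm. For $a>0$, the operator
\begin{equation}\label{stop}
F[u]=u+a(u-\xi^1)
\end{equation}
is regular of Preisach type, with $c_\pm=1+a$ for $R<1$ and $c_\pm=1$ for $R\ge1$. Our second result shows that the word ``counterclockwise'' cannot be omitted from Theorem~\ref{t1}.

\begin{theorem}\label{t2}
There exists $a_0>0$, depending only on $N$, with the following property. Let $F$ be given by \eqref{stop} with $a\ge a_0$ and $\xi^1(x,0)=-1$, and let $u_0=0$, $h=0$. Then there is $f\in C^\infty(\overline{\OT})$ for which Problem~\eqref{pde} has two solutions of class $C^\infty(\overline{\OT})$ that differ in $\Omega\times(0,t)$ for every $t>0$.
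\end{theorem}

\section{Time discretization}\label{disc}

The assumptions of Theorem~\ref{t1} are in force until the end of Section~\ref{proof1}. We write $C$ for constants depending only on the data, and $C_K$ for those which also depend on a parameter $K$. The norm of $L^q(\Omega)$ is denoted by $|\cdot|_q$.

Let $n\in\nat$, $\tau=T/n$, and $t_i=i\tau$. Given $u_0,\dots,u_i$, let $\hat u$ be their piecewise linear interpolant in time, and put $b_i=F[\hat u](t_i)$. By rate independence, $b_i-b_{i-1}$ is the integral from $u_{i-1}$ to $u_i$ of the slope in \eqref{duh} or \eqref{pre}. As a function of $u_i$, it is therefore increasing with difference quotients in $[c_*,c^*]$. By the theory of monotone operators, the problems
\begin{equation}\label{dis}
\frac{b_i-b_{i-1}}{\tau}-\Delta u_i=f_i:=f(\cdot,t_i),\qquad u_i-h(t_i)\in W^{1,2}_0(\Omega),
\end{equation}
have unique solutions $u_i\in W^{2,2}(\Omega)$ for $i=1,\dots,n$. Put
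$$
y_i=\frac{u_i-u_{i-1}}{\tau},\qquad p_i=\frac{b_i-b_{i-1}}{\tau}=\gamma_iy_i,\qquad p_0=\Delta u_0+f(\cdot,0),
$$
where $\gamma_i(x)\in[c_*,c^*]$ is the mean slope in the $i$-th step, and $\gamma_i=c_*$ if $y_i=0$. Subtracting two consecutive equations, we get for $i\ge1$
\begin{equation}\label{dif}
p_i-p_{i-1}-\tau\Delta y_i=\tau\varphi_i,\qquad y_i-\eta_i\in W^{1,2}_0(\Omega),
\end{equation}
where $\varphi_i=(f_i-f_{i-1})/\tau$ and $\eta_i=(h(t_i)-h(t_{i-1}))/\tau$ are bounded by $C$.

The following one-sided estimate takes the place of convexity.

\begin{lemma}\label{lbr}
There exists $\kappa>0$ such that for $i\ge2$ we have
\begin{equation}\label{semi}
y_iy_{i-1}>0\quad\Longrightarrow\quad \gamma_i-\gamma_{i-1}\ge-\kappa\tau(|y_i|+|y_{i-1}|).
\end{equation}
\end{lemma}

\begin{proof}
Let a monotone input pass first through a value $w$ and then through $w'$. We claim that the slope at $w'$ is at least the slope at $w$ minus $\kappa|w'-w|$. For a Duhem operator, this holds because the state changes at most by $C|w'-w|$. For an operator of Preisach type, the memory curve changes at most by $|w'-w|$, the relevant number $R_+$ or $R_-$ does not decrease, and $c_\pm$ are nondecreasing in $R$. If $y_iy_{i-1}>0$, the input is monotone in $[t_{i-2},t_i]$, and \eqref{semi} follows by averaging.
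\end{proof}

\begin{lemma}\label{lone}
There exists $C_0>0$ such that $|y_1|_\infty\le C_0$ and $|y_i|_\infty\le C_0(1+|y_{i-1}|_\infty)$ for $i\ge2$.
\end{lemma}

\begin{proof}
Let $k=\max\{|\eta_i|,(|p_{i-1}|_\infty+\tau|\varphi_i|_\infty)/c_*\}$. Testing \eqref{dif} by $(y_i-k)^+$ gives $c_*\io((y_i-k)^+)^2\dd x\le0$. Hence $y_i\le k$, and similarly $y_i\ge-k$.
\end{proof}

In particular, $\Delta u_i\in L^\infty(\Omega)$, so that $u_i\in W^{2,q}(\Omega)$ for all $q<\infty$.

\section{Convexity estimate}\label{conv}

We recall the theorem of Krylov and Safonov \cite{ks} in its global form, see \cite[Chapter~VII]{lieb}.

\begin{proposition}\label{pks}
There exist $\alpha\in(0,1)$ and $C>0$, depending only on $\Omega$, $T$, $c_*$, and $c^*$, with the following property. Let $t\le T$, and let $w$ be continuous in $\overline\Omega\times[0,t]$ with $w_t,\nabla^2w\in L^{N+1}$. Assume that $\gamma w_t-\Delta w=g$ a.e.\ in $\Omega\times(0,t)$, where $\gamma$ is measurable with values in $[c_*,c^*]$. Then the $C^\alpha$-norm of $w$ is at most $C$ times the sum of $\|g\|_{L^{N+1}}$ and the Lipschitz norm of $w$ on the parabolic boundary.
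\end{proposition}

We apply it to $\hat u$ under a provisional bound for $y_i$. It is essential that the resulting H\"older constant does not depend on this bound.

\begin{proposition}\label{phol}
For every $K>0$ there exists $\tau_K>0$ such that the following holds. If $\tau\le\tau_K$ and $|y_i|_\infty\le K$ for $1\le i\le j$, then
\begin{gather}
\sum_{i=1}^j|p_i-p_{i-1}|_2^2\le C_K,\label{res}\\
|u_i(x)-u_i(x')|\le C|x-x'|^\alpha\qquad\text{for } x,x'\in\Omega,\ i\le j,\label{hol}
\end{gather}
with $C$ independent of $K$, $j$, and $\tau$.
\end{proposition}

\begin{proof}
We first check that for $2\le i\le j$ we have
\begin{equation}\label{cv}
(p_i-p_{i-1})y_i\ge\frac12(p_iy_i-p_{i-1}y_{i-1})+\frac{(p_i-p_{i-1})^2}{4c^*}-2\kappa K^3\tau .
\end{equation}
If $y_iy_{i-1}\le0$, the left-hand side is at least $p_iy_i$, and
$$
\frac12(p_iy_i+p_{i-1}y_{i-1})\ge\frac{p_i^2+p_{i-1}^2}{2c^*}\ge\frac{(p_i-p_{i-1})^2}{4c^*}.
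$$
If $y_iy_{i-1}>0$, we use the identity
$$
(p_i-p_{i-1})y_i=\frac12(p_iy_i-p_{i-1}y_{i-1})+\frac{\gamma_{i-1}}2(y_i-y_{i-1})^2+\frac{\gamma_i-\gamma_{i-1}}2y_i^2 .
$$
By \eqref{semi} we have $\gamma_i-\gamma_{i-1}\ge|\gamma_i-\gamma_{i-1}|-4\kappa K\tau$. Moreover,
$$
(p_i-p_{i-1})^2\le2c^*\big(\gamma_{i-1}(y_i-y_{i-1})^2+|\gamma_i-\gamma_{i-1}|y_i^2\big),
$$
and \eqref{cv} follows.

Now test \eqref{dif} by $y_i-\eta_i$ and sum over $i=2,\dots,j$. The elliptic term is nonnegative, and the source term is at most $C_K$. Since $|\eta_{i+1}-\eta_i|\le C\tau$, summation by parts shows that $|\sum_i\io(p_i-p_{i-1})\eta_i\dd x|\le C_K$. Thus \eqref{cv} implies \eqref{res}, the term with $i=1$ being bounded by Lemma~\ref{lone}.

For $t\in(t_{i-1},t_i)$, the interpolant satisfies
\begin{equation}\label{int}
\gamma_i\hat u_t-\Delta\hat u=f_i+\rho,\qquad \rho=\frac{t_i-t}{\tau}\,(p_i-p_{i-1}-\tau\varphi_i).
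\end{equation}
In $\Omega\times(0,t_j)$ we have $|\rho|\le C_K$, and $\|\rho\|_{L^2}^2\le C_K\tau$ by \eqref{res}. Hence $\|\rho\|_{L^{N+1}}\le1$ if $\tau_K$ is small enough. As $u_0$ and $h$ are Lipschitz continuous, Proposition~\ref{pks} yields \eqref{hol}.
\end{proof}

\section{Uniform upper bounds}\label{unif}

Fix a number $k\ge1$ such that
\begin{equation}\label{lev}
k\ge\max\big\{C_0,\ \|\dot h\|_{L^\infty},\ 2\|f\|_{L^\infty}/c_*\big\}.
\end{equation}
We begin with the inequality that will compensate for the lack of convexity.

\begin{lemma}\label{lform}
Let $u_i$ satisfy \eqref{hol}, and let $W\in W^{1,2}_0(\Omega)\cap L^\infty(\Omega)$ vanish a.e.\ in the set $\{y_i\le k\}$. Then for all $\ve\in(0,1)$ we have
\begin{equation}\label{form}
\io y_iW^2\dd x\le\ve|\nabla W|_2^2+C\ve^{-2/\alpha}|W|_2^2 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{dis} and \eqref{lev}, we have $\Delta u_i\ge c_*y_i/2>0$ a.e.\ in $\{W\ne0\}$. For $\ell\in(0,1)$ choose smooth functions $\chi_\nu$ with supports of diameter at most $\ell$ such that $\sum_\nu\chi_\nu^2=1$ and $\sum_\nu|\nabla\chi_\nu|^2\le C\ell^{-2}$. By \eqref{hol}, on the support of $\chi_\nu$ the function $u_i$ differs from a constant $\bar u$ at most by $\omega=C\ell^\alpha$. Put $V=\chi_\nu W$ and
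$$
I=\io\Delta u_i\,V^2\dd x,\qquad D=\io|\nabla u_i|^2V^2\dd x,\qquad G=\io|\nabla V|^2\dd x .
$$
Integrating by parts twice, and using the sign of $\Delta u_i$ the second time, we obtain
\begin{align*}
I&=-2\io V\nabla u_i\cdot\nabla V\dd x\le2\sqrt{DG},\\
D&=-\io(u_i-\bar u)\big(\Delta u_i\,V^2+2V\nabla u_i\cdot\nabla V\big)\dd x\le\omega I+2\omega\sqrt{DG}.
\end{align*}
Hence $D\le2\omega I+4\omega^2G$ and $I^2\le8\omega IG+16\omega^2G^2$, which gives $I\le10\,\omega G$. Summation over $\nu$ yields
$$
\frac{c_*}2\io y_iW^2\dd x\le C\ell^\alpha\big(|\nabla W|_2^2+\ell^{-2}|W|_2^2\big).
$$
It remains to choose $\ell^\alpha$ as a small multiple of $\ve$.
\end{proof}

\begin{proposition}\label{pmos}
There exist $K_0\ge C_0$ and $\tau_0>0$, depending only on the data, such that if $\tau\le\tau_0$ and \eqref{hol} holds for $i\le j$, then $|y_i|_\infty\le K_0$ for $1\le i\le j$.
\end{proposition}

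\begin{proof}
Put $Y_i=(y_i-k)^+$. By \eqref{lev} we have $Y_i\in W^{1,2}_0(\Omega)$ and $Y_1=0$. Let $q\ge2$. The hysteresis term admits the potential $\gamma_iY_i^q/q$, in the sense that for $i\ge2$
\begin{equation}\label{pot}
(p_i-p_{i-1})Y_i^{q-1}\ge\frac1q\big(\gamma_iY_i^q-\gamma_{i-1}Y_{i-1}^q\big)-\kappa\tau(y_i+y_{i-1}^+)y_iY_i^{q-1}.
\end{equation}
This is obvious if $Y_i=0$. If $Y_i>0$ and $y_{i-1}\le0$, the left-hand side is at least $\gamma_iY_i^q$. In the remaining case put $E=y_iY_i^{q-1}-Y_i^q/q\in[0,y_iY_i^{q-1}]$. The convexity of $y\mapsto((y-k)^+)^q$ gives $y_{i-1}Y_i^{q-1}\le Y_{i-1}^q/q+E$. Therefore,
$$
(p_i-p_{i-1})Y_i^{q-1}\ge\frac1q\big(\gamma_iY_i^q-\gamma_{i-1}Y_{i-1}^q\big)+(\gamma_i-\gamma_{i-1})E,
$$
and \eqref{pot} follows from \eqref{semi}. The last term in \eqref{pot} is controlled by means of
$$
y_{i-1}^+y_iY_i^{q-1}\le y_i^2Y_i^{q-1}+y_{i-1}^2Y_{i-1}^{q-1},\qquad
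y_i^2Y_i^{q-1}\le y_iY_i^q+C(Y_i^q+1).
$$

Test \eqref{dif} by $qY_i^{q-1}$ and sum over $i=2,\dots,l$, where $l\le j$. For $W_i=Y_i^{q/2}$ we have $q\nabla y_i\cdot\nabla Y_i^{q-1}\ge2|\nabla W_i|^2$. We thus get
$$
c_*|W_l|_2^2+2\tau\sum_{i=2}^l|\nabla W_i|_2^2\le C_1q\,\tau\sum_{i=2}^l\io\big(y_iW_i^2+W_i^2+1\big)\dd x
$$
with a constant $C_1\ge1$ independent of $q$. Lemma~\ref{lform} with $\ve=1/(C_1q)$ turns this into
\begin{equation}\label{mos1}
c_*|W_l|_2^2+\tau\sum_{i=2}^l|\nabla W_i|_2^2\le C_2q^\sigma\,\tau\sum_{i=2}^l\big(|W_i|_2^2+1\big),\qquad \sigma=1+\frac2\alpha .
\end{equation}
For $q=2$ and small $\tau_0$, the discrete Gronwall lemma gives $\max_{i\le j}|Y_i|_2\le C$.

We continue as in \cite{ali,gravi}. The interpolation inequality
$$
|W|_2^2\le\ve|\nabla W|_2^2+C\ve^{-N/2}|W|_1^2,\qquad W\in W^{1,2}_0(\Omega),
$$
with $\ve=1/(C_2q^\sigma)$, inserted into \eqref{mos1}, yields
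$$
\max_{i\le j}|Y_i|_q^q\le Cq^{\sigma(1+N/2)}\max\Big\{1,\ \max_{i\le j}|Y_i|_{q/2}^q\Big\}.
$$
The numbers $L_\nu=\log\max\{1,\max_{i\le j}|Y_i|_{2^\nu}\}$ therefore satisfy $L_1\le C$ and
$$
L_\nu\le L_{\nu-1}+C\nu2^{-\nu}\qquad\text{for }\nu\ge2 .
$$
Hence they are bounded by $C$, and $y_i\le C$ a.e. Condition \eqref{semi} is invariant under a change of sign, so that the same argument applies to $-y_i$.
\end{proof}

We can now remove the provisional bound. Put $K=C_0(1+K_0)$, and let $\tau\le\min\{\tau_0,\tau_K\}$. If $|y_i|_\infty\le K_0$ for all $1\le i<j$, then $|y_j|_\infty\le K$ by Lemma~\ref{lone}. Proposition~\ref{phol} gives \eqref{hol} for $i\le j$, and Proposition~\ref{pmos} improves the bound to $|y_j|_\infty\le K_0$. By induction and \eqref{dis} we conclude that
\begin{equation}\label{lip}
|y_i|_\infty+|\Delta u_i|_\infty\le C\qquad\text{for } i=1,\dots,n,
\end{equation}
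and that \eqref{res} holds with $j=n$.

\section{Proof of Theorem~\ref{t1}}\label{proof1}

In Subsections~\ref{sa} and~\ref{sb}, let $u_1,u_2$ be solutions with sources $f_1,f_2$ and with the same remaining data. We assume that $|\partial_tu_2|\le K$, while no such bound is required for $u_1$. Put $z=u_1-u_2$ and $\bar f=f_1-f_2$, so that
\begin{equation}\label{zz}
(b_1-b_2)_t-\Delta z=\bar f,\qquad z=0\ \text{ on the parabolic boundary}.
\end{equation}

\subsection{Stability for Duhem operators}\label{sa}

By \eqref{duh} we have $|(s_1-s_2)_t|+|(b_1-b_2)_t|\le C(|z_t|+K|s_1-s_2|)$. Gronwall's lemma gives the pointwise estimates
\begin{equation}\label{ode}
|s_1-s_2|\le C_K\int_0^t|z_t|\dd t',\qquad |(b_1-b_2)_t|\le C|z_t|+C_K\int_0^t|z_t|\dd t' .
\end{equation}
The function $y\mapsto c_+(s_1)y^+-c_-(s_1)y^-$ has slopes at least $c_*$. Hence,
$$
(b_1-b_2)_t\,z_t\ge c_*z_t^2-CK|s_1-s_2||z_t| .
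$$
Test \eqref{zz} by $z_t$ and put $X(t)=\int_0^t|z_t|_2^2\dd t'$. Young's inequality and \eqref{ode} yield
$$
X(t)\le C_K\int_0^tX(t')\dd t'+C\|\bar f\|^2_{L^2(\OT)},
$$
and therefore
\begin{equation}\label{sta2}
\|z_t\|_{L^2(\OT)}\le C_K\|\bar f\|_{L^2(\OT)}.
\end{equation}

\subsection{Stability for operators of Preisach type}\label{sb}

The slopes now depend discontinuously on the memory. They can nevertheless be compared at the times when the difference of the inputs reaches its running maximum. As in the parabolic Aleksandrov principle \cite{tso}, only these times matter.

\begin{lemma}\label{lcon}
Let $v_1,v_2\in W^{1,1}(0,T)$ be inputs with the same initial memory, and let $v=v_1-v_2$. For a.e.\ $t$ such that $v(t)=\max_{[0,t]}v$ and $\dot v(t)\ge0$, we have
$$
\frac{\dd}{\dd t}\big(F[v_1]-F[v_2]\big)\ge c_*\dot v-C\min\{|\dot v_1|,|\dot v_2|\}\,\min\Big\{1,\max_{[0,t]}|v|\Big\}.
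$$
\end{lemma}

\begin{proof}
By \eqref{ord} we have $\xi_1^r(t)-\xi_2^r(t)\le v(t)$ for all $r$. If $\xi_2^r=v_2-r$, then $\xi_1^r\le v_1-r$, and equality holds by \eqref{play}. Similarly, $\xi_1^r=v_1+r$ implies $\xi_2^r=v_2+r$. Thus
$$
R_+(\xi_1)\ge R_+(\xi_2),\qquad R_-(\xi_1)\le R_-(\xi_2).
$$
Put $H_j(y)=c_+(\xi_j,R_+(\xi_j))y^+-c_-(\xi_j,R_-(\xi_j))y^-$. Since $F$ is counterclockwise, we obtain
$$
H_1(y)-H_2(y)\ge-C|y|\min\{1,\|\xi_1-\xi_2\|\}\qquad\text{for all }y\in\real,
$$
where $\|\xi_1-\xi_2\|\le\max_{[0,t]}|v|$ by \eqref{ord}. Both $H_1$ and $H_2$ have slopes at least $c_*$. The assertion follows by adding and subtracting either $H_1(\dot v_2)$ or $H_2(\dot v_1)$ in $H_1(\dot v_1)-H_2(\dot v_2)$.
\end{proof}

\begin{lemma}\label{lmax}
Let $\mu:[0,T]\to\real$ be Lipschitz continuous and nondecreasing with $\mu(0)=0$. Put $\zeta=z-\mu$ and $Z(x,t)=\max_{t'\le t}\zeta(x,t')$. Then $\int_0^T\io\Delta z\,Z_t\dd x\dd t\le0$.
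\end{lemma}

\begin{proof}
Let $\zeta_i$ be the mean value of $\zeta$ over $(t_{i-1},t_i)$, and put $\zeta_0=Z_0=0$, $Z_i=\max\{Z_{i-1},\zeta_i\}$. Then $Z_i\in W^{1,2}_0(\Omega)$, because $\zeta_i\le0$ on $\partial\Omega$. The gradient of $Z_i-Z_{i-1}=(\zeta_i-Z_{i-1})^+$ vanishes a.e.\ outside the set $\{\zeta_i>Z_{i-1}\}$, where $\nabla\zeta_i=\nabla Z_i$. Hence,
$$
-\sum_{i=1}^n\io\Delta\zeta_i\,(Z_i-Z_{i-1})\dd x=\sum_{i=1}^n\io\nabla Z_i\cdot\nabla(Z_i-Z_{i-1})\dd x\ge\frac12|\nabla Z_n|_2^2\ge0 .
$$
As $n\to\infty$, the step functions with values $\Delta\zeta_i$ converge strongly in $L^2(\OT)$ to $\Delta z$. The interpolants of $Z_i$ converge to $Z$, since $\zeta(x,\cdot)$ is continuous for a.e.\ $x$. Their time derivatives are bounded in $L^2(\OT)$ because $|Z_i-Z_{i-1}|\le|\zeta_i-\zeta_{i-1}|$, so that they converge weakly to $Z_t$. Passing to the limit, we obtain the assertion.
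\end{proof}

Assume that $\bar f$ is bounded, and let $S(t)\in[0,\infty]$ be the essential supremum of $|z|$ in $\Omega\times(0,t)$. With $C$ from Lemma~\ref{lcon}, define $\mu$ by
$$
c_*\dot\mu(t)=CK\min\{1,S(t)\}+\|\bar f\|_{L^\infty(\OT)},\qquad \mu(0)=0 .
$$
At almost every point where $Z_t>0$, we have $\zeta=Z$ and $\zeta_t=Z_t$. Since $\mu$ is nondecreasing, $z(x,\cdot)$ is at its running maximum there, and $z_t=Z_t+\dot\mu>0$. Lemma~\ref{lcon} and \eqref{zz} give $\Delta z\ge c_*Z_t$ at these points. By Lemma~\ref{lmax} we get $\int_0^T\io Z_t^2\dd x\dd t\le0$, that is, $z\le\mu$. The same holds for $-z$, so that $S\le\mu<\infty$. Gronwall's lemma now yields
\begin{equation}\label{stb2}
\|z\|_{L^\infty(\OT)}\le C_K\|\bar f\|_{L^\infty(\OT)}.
\end{equation}

\subsection{Passage to the limit}

By \eqref{lip}, the functions $\hat u_t$ and $\Delta\hat u$ are bounded independently of $\tau$. A subsequence of $\hat u$ thus converges uniformly to a function $u$ with $u_t,\Delta u\in L^\infty(\OT)$ that satisfies the initial and boundary conditions. The piecewise linear interpolant of $b_i$ differs from $F[\hat u]$ at most by $C\tau$. We can therefore pass to the limit in \eqref{dis} in the sense of distributions, provided that $F[\hat u]-F[\hat u](0)$ converges to $F[u]-F[u](0)$ in $L^2(\OT)$.

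For operators of Preisach type, this follows from \eqref{ord}, the continuity of $Q$, and dominated convergence.

For Duhem operators, the slope varies at most by $C\tau$ within one time step, so that $|\partial_tF[\hat u]-p_i|\le C\tau$ in $(t_{i-1},t_i)$. Let $\hat h$ be the piecewise linear interpolant of $h$, and put $u^\tau=\hat u+h-\hat h$. Then $|u^\tau_t-\hat u_t|\le C\tau$, and the pointwise estimate \eqref{ode} gives $|\partial_t(F[u^\tau]-F[\hat u])|\le C\tau$. In view of \eqref{int} and \eqref{res}, the function $u^\tau$ is a solution of \eqref{pde} with a source that converges to $f$ in $L^2(\OT)$. By \eqref{lip} and \eqref{sta2}, the derivatives $u^\tau_t$ form a Cauchy sequence in $L^2(\OT)$. Hence $\hat u_t\to u_t$ strongly in $L^2(\OT)$, and \eqref{ode} gives the required convergence.

In both cases we have found a solution $u$ with a bounded time derivative. Choosing $u_2=u$ in \eqref{sta2} and \eqref{stb2}, we obtain \eqref{sta} and \eqref{stb}, and in particular uniqueness. Theorem~\ref{t1} is proved.

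\section{Proof of Theorem~\ref{t2}}\label{proof2}

The construction uses infinitely many stages on shrinking scales, as do the classical counterexamples to unique continuation \cite{mil}. At each stage, the difference of the two solutions diffuses into a new ball and is amplified there by the drop of the slope. Put $A=1+a$, so that $F[u]=Au-a\xi^1$.

\subsection{Reduction to a linear inequality}

Suppose that $e,m\in C^\infty(\overline{\OT})$ are supported in $\Omega'\times[0,T]$ for a compact set $\Omega'\subset\Omega$, vanish to infinite order at $t=0$, and satisfy
\begin{equation}\label{em}
0\le e\le m\le2,\qquad m_t\ge0,\qquad (m-e)m_t=0 .
\end{equation}
Let $z\in C^\infty(\overline{\OT})$ be the solution of the linear problem
\begin{equation}\label{lin}
Az_t-\Delta z=a\,m_t,\qquad z=0\ \text{ on the parabolic boundary},
\end{equation}
and assume that
\begin{equation}\label{need}
e\le z\le2 .
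\end{equation}
Put $u_1=e$ and $u_2=e-z$. By \eqref{em}, the function $m-1$ satisfies \eqref{play} for the input $u_1$, with $r=1$ and initial value $-1$. By \eqref{need} we have $-2\le u_2\le0$, so that the play with input $u_2$ stays equal to $-1$. Consequently,
\begin{align*}
\partial_tF[u_1]-\Delta u_1&=Ae_t-a\,m_t-\Delta e,\\
\partial_tF[u_2]-\Delta u_2&=Ae_t-\Delta e-(Az_t-\Delta z).
\end{align*}
By \eqref{lin}, the right-hand sides are the same smooth function $f$. It remains to find $e$ and $m$ satisfying \eqref{em} and \eqref{need} such that $e$ does not vanish identically in any set $\Omega\times(0,t)$.

\subsection{Construction}

Let $B_r$ be the ball of radius $r$ centered at the origin. Fix $\psi\in C_c^\infty(B_1)$ with $0\le\psi\le1$ and $\psi\not\equiv0$. Let $\Psi$ be the solution of the heat equation in $B_6$ with zero boundary values and initial value $\psi$. By the strong maximum principle,
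$$
c_0:=\tfrac12\min\big\{\Psi(x,t):|x|\le5,\ \tfrac12\le t\le2\big\}>0 .
$$
We put
\begin{equation}\label{par}
a_0=\max\Big\{1,\frac4{c_0}\Big\},\qquad \delta=\min\Big\{\frac18,\frac{c_0}{8\max|\Delta\psi|}\Big\}.
\end{equation}
Let $\Theta$ be smooth and nondecreasing, with $\Theta(t)=0$ for $t\le0$ and $\Theta(t)=1$ for $t\ge1$. Then $\theta(t)=\Theta(t)\Theta(2-t)$ is supported in $[0,2]$ and satisfies $0\le\theta\le\Theta$ and $(\Theta-\theta)\Theta'=0$.

For $n\ge3$ and for parameters $\ell,\ve\in(0,1)$, put
$$
\ell_n=\frac{\ell}{n^2},\qquad \ve_n=\ve2^{-n},\qquad T_n=A\sum_{j>n}\ell_j^2 .
$$
Note that $\ell_{n+1}\le\ell_n\le2\ell_{n+1}$ and $T_n\to0$. Place points $x_n$ consecutively on a line with $|x_n-x_{n+1}|=\ell_n+\ell_{n+1}$. The balls $x_n+B_{\ell_n}$ are then disjoint. For small $\ell$ we can arrange that all balls $x_n+B_{6\ell_n}$ lie in a compact subset of $\Omega$, and that $T_3+A\ell_3^2<T$. Define
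$$
e_n=\ve_n\,\psi\Big(\frac{x-x_n}{\ell_n}\Big)\theta\Big(\frac{t-T_n}{\delta A\ell_n^2}\Big),\qquad
m_n=\ve_n\,\psi\Big(\frac{x-x_n}{\ell_n}\Big)\Theta\Big(\frac{t-T_n}{\delta A\ell_n^2}\Big),
$$
and put $e=\sum_ne_n$, $m=\sum_nm_n$. Each derivative of $e_n$ or $m_n$ is bounded by $2^{-n}$ times a polynomial in $n$. Hence $e$ and $m$ are smooth and vanish to infinite order at $t=0$. Conditions \eqref{em} hold because the spatial supports are disjoint, and $z\le2$ if $\ve$ is small.

We have $z=\sum_nz_n$, where $z_n\ge0$ solves \eqref{lin} with $m$ replaced by $m_n$. To prove that $z\ge e$, it suffices to show that
\begin{equation}\label{goal}
z_n+z_{n+1}\ge m_n\qquad\text{in }\ Z_n=(x_n+B_{\ell_n})\times[T_n,T_n+2\delta A\ell_n^2],
\end{equation}
since $e_n\le m_n$ and $e_n$ vanishes outside $Z_n$.

The function $w=z_n-(a/A)m_n$ vanishes for $t\le T_n$ and on $\partial\Omega$, and
$$
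Aw_t-\Delta w=\frac aA\,\Delta m_n\ge-\ve_n\ell_n^{-2}\max|\Delta\psi| .
$$
The maximum principle gives $w\ge-2\delta\ve_n\max|\Delta\psi|$ in $Z_n$. By \eqref{par} we thus have
\begin{equation}\label{low1}
z_n\ge m_n-\ve_n\Big(\frac1A+2\delta\max|\Delta\psi|\Big)\ge m_n-\frac{c_0}2\,\ve_n\qquad\text{in }Z_n .
\end{equation}

This deficit is made up by the preceding stage. In the variables
$$
x'=\frac{x-x_{n+1}}{\ell_{n+1}},\qquad t'=\frac{t-T_{n+1}}{A\ell_{n+1}^2},
$$
the function $z_{n+1}\ge0$ solves the heat equation with source $(a/A)\ve_{n+1}\psi(x')\Theta'(t'/\delta)/\delta$ in a domain containing $B_6$. By comparison and Duhamel's formula,
$$
z_{n+1}\ge\frac aA\,\ve_{n+1}\int_0^1\Psi(x',t'-\delta s)\,\Theta'(s)\dd s\qquad\text{for }|x'|<6,\ t'\ge\delta .
$$
In $Z_n$ we have $|x'|\le5$ and $1\le t'\le1+8\delta$, so that $t'-\delta s\in[1/2,2]$. Since $a/A\ge1/2$, we obtain
\begin{equation}\label{low2}
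z_{n+1}\ge c_0\ve_{n+1}=\frac{c_0}2\,\ve_n\qquad\text{in }Z_n .
\end{equation}
The sum of \eqref{low1} and \eqref{low2} is \eqref{goal}. Finally, $u_1-u_2=z\ge e$, and $e$ is positive at some point of each $Z_n$. As $T_n\to0$, the proof of Theorem~\ref{t2} is complete.

\section{Conclusions}

Uniqueness for parabolic equations with hysteresis does not follow from the hypotheses of the classical existence theory, but neither does it require an $L^1$-contraction. For the operators considered here, it is decided by the way in which the slope of a branch can change. If the slope is a Lipschitz continuous function of finitely many internal variables, or if it jumps only upwards when loops close, a Moser iteration bounds the time derivative and the problem is well posed. A single large downward jump, as in the stop operator, can destroy uniqueness even among smooth solutions.

Our results concern scalar equations whose slopes are bounded away from zero. They leave open the case of the stop operator with a small coefficient $a$, as well as uniqueness for initial data that are less regular than in Hypothesis~\ref{hy}.

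\end{document}
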